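# Exact reconstruction of electron-mediated spin couplings from magnetic resonance echoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electronic spin correlations couple distant nuclei, and these couplings shape the nuclear spin echo. Machine learning has recovered some of their properties, but the information content of the echo has remained unknown. Here, we solve the inverse problem exactly. For a Lorentzian line and a small tip angle, the Hahn echo has a cusp whose phase gives the out-of-plane coupling. The jump of its third derivative is an explicit sum of Bessel functions that determines every in-plane coupling. This fixes the total interaction strength and separates Gaussian, power-law and RKKY kernels without training, with a noise bound independent of lattice size. Echo trains determine any connected kernel with the symmetry of the lattice, for a broad class of line shapes. If no coupling vanishes, this extends to the full quantum dynamics at any nonzero polarization.

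## I. Introduction

Nuclei in a correlated material interact through the surrounding electrons, so their couplings record the strength, anisotropy and range of the electronic spin susceptibility. Nuclear magnetic resonance (NMR), however, rotates all nuclei together and detects only their total magnetization. It is not evident that such a signal retains detailed spatial information.

Carr *et al.* [1] showed that these couplings distort the spin echo and shift its spectrum by an amount set by the anisotropy. Rao *et al.* [2] then trained models on 15,000 simulated echoes. They predicted the total interaction strength with $R^2\approx0.8$ and recognized power-law kernels with an $F_1$ score of about 0.9. Their models could not separate Gaussian from RKKY kernels or learn the out-of-plane coupling, and they predicted the interaction length well only for power laws. Snider *et al.* [3] have since extended the simulations and the analysis of the shift. To our knowledge, no uniqueness theorem is known for this problem. Recent rigorous results on Hamiltonian learning use data that NMR does not supply: site-resolved outcomes [4] or a momentum-resolved structure factor [5].

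Here, we show that echoes determine all of the quantities sought in Ref. [2], and the kernel itself. We keep the same model and the same uniform, ideal pulses. The changes are a small first pulse, a variable delay, and use of the phase of the signal.

Several ingredients are known. Lloyd [6] solved the one-particle problem with Lorentzian disorder, and cusped echoes occur for globally coupled oscillators with Lorentzian frequencies [7]. The restriction of flip-flops to nearly resonant nuclei in a broadened line was studied by Hone *et al.* [8]. Extracting couplings from a dilute set of spin pairs is the idea behind double electron-electron resonance [9]. The new results are the exact singularity of the echo on a fully occupied lattice and the inversions that follow.

Section II defines the model and protocol, Section III states the results, and Section IV discusses their scope. The proofs are completed in the appendices.

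## II. Methods

### A. Nuclear spin model

We place spin-$\frac12$ nuclei on $\mathbb Z^d$ or on a periodic box, such as the $100\times100$ lattice of Ref. [2]. In the rotating frame, and in angular frequency units,

$$
H=-\sum_j\nu_jI_j^z-\sum_{j<l}k_{j-l}\left[\alpha_{xy}(I_j^xI_l^x+I_j^yI_l^y)+\alpha_zI_j^zI_l^z\right].\tag{1}
$$

The normalized kernel $k_j=K(j)/\kappa$ is real, even and absolutely summable, with $k_0=0$ and $\sum_jk_j=1$. We assume $\alpha_{xy}\ne0$. The weight and length scale of the interaction are $W=2\alpha_{xy}+\alpha_z$ and $L=\sum_j|j|k_j$.

The offsets $\nu_j$ are independent, and $\mathbb E$ denotes their average. Except in Section III D, they are Lorentzian with half width $\Gamma>0$. We write

$$
a=\frac{\alpha_{xy}}2,\quad b=\frac{\alpha_z}2,\quad J_j=ak_j,\quad m_n=\sum_jJ_j^n,\quad \Theta=\sum_{j,l}J_jJ_{l-j}J_l .
$$

We also use $J$ and $k$ for the corresponding convolution operators, and set $V=\mathrm{diag}(\nu_j)$. Let $\Lambda$ be an upper bound on both $\Gamma$ and $(|a|+|b|)\sum_j|k_j|$.

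With $s_j=2\langle I_j\rangle$, the mean-field dynamics of Refs. [1–3] is

$$
\dot s_j^+=-i\left[\nu_j+b(ks^z)_j\right]s_j^++is_j^z(Js^+)_j,\qquad
\dot s_j^z=\mathrm{Im}\left[\overline{s_j^+}\,(Js^+)_j\right].\tag{2}
$$

### B. Echo protocol

The spins start along $z$. A pulse of angle $\theta$ about $x$ is followed, after a delay $\tau$, by a $180^\circ$ pulse about $y$. We measure the time $t$ from the second pulse, so the echo forms at $t=\tau$. The normalized signal is $M_\theta=\mathbb E s_0^+/(-i\sin\theta)$.

Appendix A shows that $M_\theta=M+O(\theta^2)$, where

$$
M(t,\tau)=e^{ib(t+\tau)}S(t,\tau),\qquad
S=\mathbb E\left[e^{-it(J+V)}e^{-i\tau(J-V)}\mathbf 1\right]_0,\tag{3}
$$

and $\mathbf 1$ is the vector of ones. The full quantum Hamiltonian (1) has the same small-angle limit. No expansion in the interaction strength is made.

On each side of $t=\tau$, the signal is the restriction of an entire function (Appendix B). We write $\Delta[F]$ for the value of $F$ just after the echo minus its value just before.

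## III. Results

### A. Determination of the interaction strength

We begin with the two overall coupling constants.

**Theorem 1.** *For every kernel and every $\tau>0$,*

$$
M(t,0)=e^{-\Gamma t+i(\alpha_z-\alpha_{xy})t/2},\qquad
\Delta[\partial_tM]=-2\Gamma e^{i\alpha_z\tau}.\tag{4}
$$

*The echo therefore determines $\Gamma$, $\alpha_z$, $\alpha_{xy}$ and $W$.*

The first identity is Lloyd's theorem combined with the familiar frequency pulling [10]. It gives only the difference of the two couplings and carries no information about the kernel. The second identity says that the cusp rotates at exactly $\alpha_z$ as the delay is varied, with constant magnitude.

Rao *et al.* attributed their difficulty with $\alpha_z$ to the small longitudinal magnetization left by a $90^\circ$ pulse. A small tip angle preserves that magnetization.

### B. Determination of the spatial extent of interactions

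Once $\alpha_z$ is known, the data give $S$. The kernel appears in its third derivative.

**Theorem 2.** *Let $\mathcal J_0$ be the Bessel function of order zero. For every $\tau>0$, the jump $G(\tau)=\Delta[\partial_t^3S]$ is*

$$
\begin{aligned}
G(\tau)={}&2\Gamma(a^2-\Gamma^2-2m_2)-4i\Gamma\Theta\tau\\
&-4\Gamma^2\sum_j\left[iJ_j\,\mathcal J_0(2J_j\tau)+2J_j^2\int_0^\tau\mathcal J_0(2J_ju)\,du\right].
\end{aligned}\tag{5}
$$

*Its values on any interval of delays determine all nonzero couplings $J_j$, with signs and multiplicities, as an unordered list.*

Equation (5) is derived in Appendix B. To invert it, note that $G$ is entire and that, for $r\ge0$,

$$
m_{2r+1}=\frac{(-1)^{r+1}\,\mathrm{Im}\,G^{(2r)}(0)}{4\Gamma^2\binom{2r}{r}},\qquad
m_{2r+2}=\frac{(-1)^{r+1}\,\mathrm{Re}\,G^{(2r+1)}(0)}{8\Gamma^2\binom{2r}{r}}.\tag{6}
$$

The series $\sum_{n\ge1}m_nw^n$ continues to the meromorphic function $\sum_jJ_jw/(1-J_jw)$. Its poles are the numbers $1/J_j$, and its residues give their multiplicities.

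The formula has a simple interpretation, which the proof does not use. The singularity comes from the far wings of the line, and spins in the wings are rare. A single such spin produces the cusp, while a resonant pair produces the Bessel terms. The line shape thus selects isolated pairs from a dense lattice.

If $K$ is any nonnegative, nonincreasing function of distance, sorting the couplings against the lattice distances gives $k_j$ at every site, and hence $L$. No functional form is needed.

For the three families of Ref. [2], three couplings suffice. These families are $e^{-(r/\xi)^2}$, $r^{-p}$, and the RKKY form $\rho^{-4}(\rho\cos\rho-\sin\rho)$ with $\rho=2r/\gamma$.

**Corollary.** *On the $100\times100$ lattice, let $u_1>u_2>u_3$ be the three largest distinct values of $|J_j|$, and put $Q=\ln(u_2/u_3)/\ln(u_1/u_2)$. For $\xi>0$, $p>0$ and $\gamma\ge13$,*

$$
Q=2\ \ \text{(Gaussian)},\qquad Q=1\ \ \text{(power law)},\qquad 1<Q<1.04\ \ \text{(RKKY)}.
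$$

*Within each family, $u_1/u_2$ determines the parameter and therefore $L$.*

The proof is in Appendix C. These ranges include every kernel in the dataset of Ref. [2].

### C. Stability to noise

The high derivatives in Eq. (6) can be estimated from noisy data. We use polynomial interpolation, as in other work on Hamiltonian learning [11].

**Theorem 3.** *Fix $n\ge1$. For small $\epsilon$, put $D=\lceil\log_2(1/\epsilon)\rceil$. Suppose $M$ is known to within $\epsilon$ on a grid of $(D+1)^2$ Chebyshev points in the square*

$$
0\le\Lambda\tau\le1,\qquad0\le\Lambda(t-\tau)\le1.
$$

*Then interpolation and Eqs. (4) and (6) give $\alpha_{xy}/\Lambda$, $\alpha_z/\Lambda$ and $m_r/\Lambda^r$ for $r\le n$, with error at most $C\epsilon D^{2n+5}$. The constant $C$ and the required smallness of $\epsilon$ depend only on $n$ and a lower bound for $\Gamma/\Lambda$.*

In the mean-field model, define a shot as the lattice-averaged magnetization of an independent disorder realization, plus centered Gaussian noise of standard deviation $\sigma$. A tip angle of order $\sqrt\epsilon$ and

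$$
O\!\left((\epsilon^{-2}+\sigma^2\epsilon^{-3})\log(D/\beta)\right)\tag{7}
$$

shots per grid point supply the required data with probability at least $1-\beta$. This cost is independent of lattice size. A line within total-variation distance $O(\epsilon)$ of a Lorentzian is also allowed.

For the three families, on compact parameter ranges, a fixed finite grid then gives a misclassification probability that decays exponentially with the number of shots. Appendix D proves these statements.

### D. Reconstruction from echo trains

An unordered list does not locate the couplings of a general oscillating kernel. The positions can be recovered from echo trains, in which the first pulse is followed by any number of $180^\circ$ pulses at arbitrary times.

We now work on $\mathbb Z^d$. The line shape may be unknown. We assume that it has no atoms and that its characteristic function on $[0,\infty)$ extends to an entire function. This includes Lorentzian, Gaussian and Voigt lines, and every continuous distribution with bounded support.

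**Theorem 4.** *Consider kernels invariant under permutations and sign changes of the coordinates.*

*(a) Among kernels whose nonzero bonds connect the lattice, the small-tip-angle train signals determine $\alpha_{xy}$, $\alpha_z$ and $k_j$ at every site.*

*(b) Consider the full quantum dynamics (1), starting from a product state with known polarization $0<P\le1$ along $z$. Among kernels with $k_j\ne0$ for all $j\ne0$, trains with a $90^\circ$ first pulse determine $|J_j|$ at every site. Trains with any other fixed angle $0<\theta<\pi$ determine $\alpha_{xy}$, $\alpha_z$ and every $k_j$.*

The proof is in Appendix E. The symmetry and connectivity assumptions cannot be omitted. Relabeling the sites by a unimodular matrix, or moving the kernel onto a sublattice, leaves every signal unchanged.

## IV. Conclusion

We have shown that uniform pulses and total magnetization suffice to reconstruct an electron-mediated nuclear interaction. The Hahn echo gives its strength, anisotropy and list of couplings in closed form, and echo trains give their positions. The ambiguities met in Ref. [2] are therefore not intrinsic to the NMR response of the model.

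The results have limits. They use a family of experiments, and we have not shown that one $90^\circ$–$180^\circ$ trace at a single delay suffices. Theorems 1–3 assume full polarization and Lorentzian wings. For the line truncated at $\pm5\Gamma$ in Ref. [3], we rely on Theorem 4, which proves uniqueness but gives no noise bound. Finally, the higher power sums are small for very long-range kernels, and the constants in Theorem 3 may be large. We have run no simulations and make no claim about accuracy at a given experimental noise level.

Equation (5) identifies the part of the signal that contains the kernel. It may therefore be a useful input feature for statistical estimators of the kind developed in Ref. [2].

## Appendix A: Small-tip-angle limit

After the phases $e^{-i\nu_ju}$ are removed, Eq. (2) is a well-posed integral equation in the supremum norm, with bounds independent of the offsets. Let $u\le T$ be the time since the first pulse. Gronwall's inequality gives $|s_j^+|\le e^{\Lambda u}\sin\theta$. If $e^{\Lambda T}\sin\theta<1$, then $s_j^z$ changes sign only at the pulses, and $1-|s_j^z|\le|s_j^+|^2$.

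Put $\psi=s^+/(-i\sin\theta)$. Replacing $s^z$ by $\pm1$ changes the right side of the equation for $\psi$ by at most $\Lambda\theta^2e^{3\Lambda u}$. The linear propagator over a time $u$ has norm at most $e^{\Lambda u}$. Duhamel's formula then gives

$$
|M_\theta-M|\le\theta^2\Lambda T\,e^{3\Lambda T}.\tag{A1}
$$

A $180^\circ$ pulse sends $\psi$ to $\bar\psi$. Define $\phi=\bar\psi$ while $s^z=1$ and $\phi=\psi$ while $s^z=-1$. Then $\phi$ is continuous, and

$$
i\dot\phi=(J-b+f(u)V)\phi,\qquad\phi(0)=\mathbf 1,\tag{A2}
$$

where $f$ starts at $-1$ and changes sign at each $180^\circ$ pulse. A single such pulse gives Eq. (3).

In the quantum model, the term of order $\theta$ in $\langle I_j^+\rangle$ is a matrix element between a fully polarized state and the one-flip sector. In the Heisenberg equation, each $I^z$ multiplies an $I^+$ on a different site. It can therefore be moved onto the polarized state and replaced by $\pm\frac12$, which gives Eq. (A2) again.

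## Appendix B: Singularities of the echo

### 1. Expansion in walks

Translation invariance of the average and symmetry of the propagator give

$$
S=\mathbb E\left\{[e^{-it(J+V)}\mathbf 1]_0\,[e^{-i\tau(J-V)}\mathbf 1]_0\right\}.
$$

Reversing all offsets shows that $S(t,\tau)=S(\tau,t)$.

Take Laplace transforms in $\tau$ and $t$, with large real variables $\lambda$ and $\lambda'$, and expand both resolvents in $J$. The result is a sum over two walks starting at the origin. Each hop contributes $-i$ times its coupling. A site visited $\mu$ times by the first walk and $\mu'$ times by the second contributes

$$
g_{\mu\mu'}=\mathbb E\left[(\lambda-i\nu)^{-\mu}(\lambda'+i\nu)^{-\mu'}\right].
$$

Set $X=(\lambda+\Gamma)^{-1}$, $Y=(\lambda'+\Gamma)^{-1}$ and $Z=(\lambda+\lambda')^{-1}$. Contour integration gives $g_{\mu0}=X^\mu$ and $g_{0\mu'}=Y^{\mu'}$. In particular, a single leg has transform $\sum_n(-ia)^nY^{n+1}$, which proves the first identity in Eq. (4).

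Partial fractions give $g_{11}=Z(X+Y)=XY(1+2\Gamma Z)$. Differentiating in $\lambda$ and $\lambda'$ yields

$$
g_{\mu\mu'}=X^\mu Y^{\mu'}+2\Gamma\sum_{n<\mu}\sum_{n'<\mu'}\binom{n+n'}{n}Z^{n+n'+1}X^{\mu-n}Y^{\mu'-n'},\tag{B1}
$$

with $n,n'\ge0$. The transform of $S$ is therefore a series $\sum c_{hpq}Z^hX^pY^q$ with $p,q\ge1$.

To bound it, set $X=Y=Z=\varrho=1/(4\Lambda)$. The binomial coefficients in Eq. (B1) sum to $\binom{\mu+\mu'}{\mu}-1$, so $g_{\mu\mu'}\le(2\varrho)^{\mu+\mu'}$. Each leg then has total absolute weight at most $\sum_n\Lambda^n(2\varrho)^{n+1}=4\varrho$. Hence

$$
|c_{hpq}|\le16(4\Lambda)^{h+p+q-2}.\tag{B2}
$$

A monomial with $h=0$ has an entire inverse transform. For $h\ge1$, the inverse transform is

$$
\int_0^{\min(t,\tau)}\frac{u^{h-1}}{(h-1)!}\frac{(\tau-u)^{p-1}}{(p-1)!}\frac{(t-u)^{q-1}}{(q-1)!}\,e^{-\Gamma(t+\tau-2u)}\,du.
$$

With either choice of upper limit, Eq. (B2) and the factorials give locally uniform convergence for complex $t$ and $\tau$. By uniqueness of Laplace transforms, $S$ agrees with an entire function $S_+$ for $t\ge\tau$ and an entire function $S_-$ for $t\le\tau$. Both are bounded by an absolute constant on any fixed bounded set of $(\Lambda t,\Lambda\tau)$.

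Put $\delta=t-\tau$ and $\varphi_{pq}(u)=\sum_{h\ge1}c_{hpq}u^{h-1}/(h-1)!$. Subtracting the two integrals gives

$$
S_+-S_-=\sum_{p,q}(-1)^p\delta^{p+q-1}\int_0^1\varphi_{pq}(\tau+\delta v)\frac{v^{p-1}(1-v)^{q-1}}{(p-1)!\,(q-1)!}\,e^{\Gamma\delta(2v-1)}dv.\tag{B3}
$$

Only terms with $p+q\le4$ affect the first three derivatives at $\delta=0$.

### 2. Enumeration of the terms

Suppose the two walks share $N$ sites, including the origin, and make $e$ and $e'$ visits to unshared sites. By Eq. (B1), $p\ge N+e$ and $q\ge N+e'$. We therefore need only $N=1$ with $e+e'\le2$, and $N=2$ with $e=e'=0$.

The walks with at most two visits away from the origin are listed below, with $j,l\ne0$.

| Walk | Visits to $0$ | Other visits | Summed weight |
|---|---|---|---|
| $0$ | 1 | 0 | $1$ |
| $0,j$ | 1 | 1 | $-ia$ |
| $0,j,0$ | 2 | 1 | $-m_2$ |
| $0,j,l$ | 1 | 2 | $m_2-a^2$ |
| $0,j,l,0$ | 2 | 2 | $i\Theta$ |
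| $0,j,0,l$ | 2 | 2 | $iam_2$ |
| $0,j,0,l,0$ | 3 | 2 | $m_2^2$ |

If one walk is trivial, the table and Eq. (B1) give

$$
\begin{aligned}
\varphi_{11}&=2\Gamma,\qquad \varphi_{21}=\varphi_{12}=-2\Gamma(ia+m_2u),\\
\varphi_{31}&=\varphi_{13}=2\Gamma\left[-a^2+i(\Theta+am_2)u+\tfrac12m_2^2u^2\right].
\end{aligned}\tag{B4}
$$

In the last line, the constant $2\Gamma m_2$ from the walk $0,j,l$ cancels a term from $0,j,0$.

All remaining terms contribute to $\varphi_{22}$. For $\mu,\mu'\ge1$, the coefficient of $XY$ in $g_{\mu\mu'}$ is

$$
\delta_{\mu1}\delta_{\mu'1}+2\Gamma\binom{\mu+\mu'-2}{\mu-1}Z^{\mu+\mu'-1}.\tag{B5}
$$

For $N=1$, each walk makes one visit away from the origin, to distinct sites $j$ and $l$. For $N=2$, both walks alternate between $0$ and a common site $j$.

Taking the first term of Eq. (B5) at this common site supplies exactly the missing $j=l$ terms of the $N=1$ sum. Together, their part with $h\ge1$ is

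$$
2\Gamma\left(-a^2Z+2iam_2Z^2+2m_2^2Z^3\right).
$$

Now take the second term of Eq. (B5) at the common site. The first term at the origin requires both walks to be $0,j$, and gives $-2\Gamma m_2Z$. The second term at the origin gives $4\Gamma^2\sum_{w\ge2}C_w(-i)^wm_wZ^w$, where

$$
C_w=\sum_{\substack{n+n'=w\\n,n'\ge1}}\binom{\lfloor n/2\rfloor+\lfloor n'/2\rfloor}{\lfloor n/2\rfloor}\binom{\lceil n/2\rceil+\lceil n'/2\rceil-2}{\lceil n/2\rceil-1}.
$$

Here $n$ and $n'$ count the hops of the two walks. We have $C_2=1$. For $r\ge1$, Vandermonde's identity gives

$$
\begin{aligned}
C_{2r+1}&=2\sum_v\binom rv\binom{r-1}v=\binom{2r}r,\\
C_{2r+2}&=\sum_v\binom rv^2+\sum_v\binom{r+1}v\binom{r-1}{v-1}=2\binom{2r}r.
\end{aligned}
$$

Thus

$$
\varphi_{22}=2\Gamma\left[-a^2-m_2+2iam_2u+m_2^2u^2\right]+4\Gamma^2\sum_{w\ge2}C_w(-i)^wm_w\frac{u^{w-1}}{(w-1)!}.\tag{B6}
$$

### 3. Evaluation of the jumps

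In Eq. (B3), the $(1,1)$ term is $-2\sinh\Gamma\delta$. All other terms are $O(\delta^2)$, so $\Delta[S]=0$ and $\Delta[\partial_tS]=-2\Gamma$. This completes Theorem 1.

The $(2,1)$ and $(1,2)$ terms sum to $\delta^3(\varphi_{21}'+2\Gamma\varphi_{21})/6+O(\delta^4)$. Therefore

$$
G=-2\Gamma^3+\varphi_{21}'+2\Gamma\varphi_{21}-2\varphi_{31}+\varphi_{22},
$$

evaluated at $u=\tau$. On inserting Eqs. (B4) and (B6), the terms in $am_2$ and $m_2^2$ cancel. The term $2\Gamma\varphi_{21}$ extends the formulas for $C_{2r+1}$ and $C_{2r+2}$ to $r=0$. We obtain

$$
\begin{aligned}
G={}&2\Gamma(a^2-\Gamma^2-2m_2)-4i\Gamma\Theta\tau\\
&-4\Gamma^2\sum_{r\ge0}\frac{(-1)^r}{(r!)^2}\left[im_{2r+1}\tau^{2r}+\frac{2m_{2r+2}\tau^{2r+1}}{2r+1}\right].
\end{aligned}
$$

Since $\mathcal J_0(2x)=\sum_r(-1)^rx^{2r}/(r!)^2$, this is Eq. (5). ∎

## Appendix C: The three kernel families

The three shortest lattice distances are $1$, $\sqrt2$ and $2$. For a Gaussian, $\ln(u_1/u_2)=\xi^{-2}$ and $\ln(u_2/u_3)=2\xi^{-2}$. For a power law, both logarithms equal $(p/2)\ln2$.

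For the RKKY kernel, the product formula for the Bessel function of order $3/2$ gives

$$
K=-\frac1{3\rho}\prod_n\left(1-\frac{\rho^2}{\zeta_n^2}\right),\qquad\zeta_n>4,\qquad\sum_n\zeta_n^{-2}=\frac1{10}.
$$

Put $F(v)=-\sum_n\ln(1-v/\zeta_n^2)$ and $w=4/\gamma^2$. Since $4w<0.1$, we have $F(4w)<0.011$.

The modulus $|K|$ decreases up to its first zero and exceeds $1$ at $r=2$. Beyond that zero, $|K|\le(\rho+1)/\rho^4<1$. The three largest values therefore occur at the three shortest distances, and

$$
\ln\frac{u_1}{u_2}=\tfrac12\ln2+F(2w)-F(w),\qquad
\ln\frac{u_2}{u_3}=\tfrac12\ln2+F(4w)-F(2w).
$$

All nonconstant Taylor coefficients of $F$ are positive. Hence $0<F(2w)-F(w)<F(4w)-F(2w)<0.011$, which gives $1<Q<1.04$. The first logarithm increases strictly with $w$, so it determines $\gamma$. ∎

## Appendix D: Finite precision

Let $M_\pm=e^{ib(t+\tau)}S_\pm$, and use the variables $\Lambda\tau$ and $\Lambda(t-\tau)$. By Appendix B, $M_+$ is bounded by an absolute constant on the complex polydisc of radius 4. Its Taylor polynomial of degree $D$ in each variable therefore approximates it to $O(2^{-D})$ on the unit square.

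The Lebesgue constant of the Chebyshev grid is $O(\log^2D)$. The interpolant of the data thus differs from this Taylor polynomial by $O(\epsilon\log^2D)$. By Markov's inequality, each derivative multiplies this bound by at most $2D^2$. All derivatives of $M_+$ at the origin through order $n+2$ are therefore known to $O(\epsilon D^{2n+5})$.

The symmetry $M_-(t,\tau)=M_+(\tau,t)$ supplies the derivatives of $M_-$. Equations (4) and (6) express the desired quantities as polynomials in the real and imaginary parts of these derivatives and in $1/\Gamma$. This proves Theorem 3.

On the grid, $\Lambda T\le3$. Equation (A1) bounds the tip-angle bias by $O(\theta^2)$. After normalization, each noiseless shot is bounded by $e^3$, and the noise has standard deviation $\sigma/\sin\theta$. Hoeffding's inequality, the Gaussian tail bound and a union bound give Eq. (7).

The $n$th-order term of Eq. (3) in $J$ is a sum of walks, each involving at most $n+1$ offsets, with total absolute weight at most $(\Lambda T)^n/n!$. Changing the line by $\epsilon$ in total variation therefore changes $M$ by $O(\epsilon)$ on the grid.

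Finally, take compact parameter ranges within those of the Corollary, on which $\kappa$ and $\alpha_{xy}$ do not vanish. Any two kernels from different families differ in some $m_r$. By continuity and compactness, a finite list $(m_1,\dots,m_n)$ separates the families by a positive distance. Fix $\epsilon$ so that the error in Theorem 3 is less than half this distance, and choose the nearest family. By Eq. (7), the failure probability is exponentially small in the number of shots. ∎

## Appendix E: Echo trains

### 1. From signals to paths

Let $\chi(s)=\mathbb Ee^{-i\nu s}$. In case (a), expand Eq. (A2) in $J-b$. This gives walks that may also stay in place, with weight $-b$. The average over offsets produces $\prod_j\chi(\Phi_j)$, where $\Phi_j$ is the integral of $f$ over the time spent at site $j$.

In case (b), the $180^\circ$ pulses leave the interaction unchanged and reverse the offsets. Expand the Heisenberg operator $\sigma_0^+$ in the interaction, using products of $\sigma^z$ and $\sigma^\pm$ as a basis. Each product has charges $q_j\in\{0,\pm1\}$ and precession frequency $\sum_jq_j\nu_j$. The average has the same form, with $\Phi_j=\int fq_j$. A commutator adds at most one site to a product on $v$ sites and has total weight $O(v\Lambda)$.

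In both cases, the term of order $n$ involves at most $n+1$ sites, has $|\Phi_j|\le\int|f|$, and has total weight $O((C\Lambda T)^n)$. For small $T$, the series therefore defines a signal for every step function $f$.

This signal is continuous under uniform convergence of $\int_0^uf$. Rapid switching between $\pm1$ approximates every $|f|\le1$ in this sense, so the trains determine the signal for all such $f$.

For a general step function, replace $f$ by $\eta f$. By the assumption on $\chi$, the signal for $\eta>0$ extends analytically to $|\eta|<2$, provided $T$ is below a threshold depending only on $\int|f|$, $\Lambda$ and the line shape. Its values at small $\eta>0$ then determine its value at $\eta=1$.

Choose $f$ to consist of $n+1$ narrow spikes of arbitrary areas, separated by intervals $t_1,\dots,t_n$ on which $f=0$. Let the spike widths tend to zero, and apply $\partial_{t_1}\cdots\partial_{t_n}$ at zero. Up to a factor $(\pm i)^n$, the result is the Fourier transform of a finite measure on $\mathbb R^{n+1}$. This measure is the sum, over $n$-step paths, of the path amplitude times the joint law of its successive frequencies.

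Because the line has no atoms, distinct sites or charge vectors have distinct frequencies almost surely. Define the *pattern* of a path to be the record of which of its entries coincide. We conclude that the data determine the total amplitude of the paths with each pattern.

In case (a), the amplitude of a walk is the product of its couplings, and the one-step constant pattern gives $-b$.

### 2. Reduction of the quantum problem to walks

For the flip-flop term $B=-J_{j-l}(\sigma_j^+\sigma_l^-+\sigma_j^-\sigma_l^+)$,

$$
[B,\sigma_j^+]=J_{j-l}\,\sigma_j^z\sigma_l^+,\qquad[B,\sigma_j^z\sigma_l^+]=J_{j-l}\,\sigma_j^+.\tag{E1}
$$

Consider patterns that begin $0,1,0,2,0,\dots,0,v,0$ and use only these labels afterward. Each initial excursion starts and ends with $\sigma_0^+$. Every label must therefore denote a unit charge on a single site, and the whole path is a walk on sites. Since no coupling vanishes, any finite set of sites can be labeled in this way.

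By Eq. (E1), a step followed by its reverse restores the operator and multiplies it by the squared coupling. Normalize the signal by its initial value. A walk that retraces all its steps then has the same amplitude as in case (a).

Appending one further step from $0$ to $j$ multiplies the amplitude by $J_jP\cos\theta$. The one-step constant pattern gives $-bP\cos\theta$.

### 3. From walks to the kernel

Suppose $J$ and $J'$ give the same signals. Traversing one step of a pattern $2v+1$ times instead of once multiplies each amplitude by the $2v$th power of that step's coupling. The data therefore give all moments of the signed measure that places each walk's amplitude at its list of squared couplings. This measure has compact support, so its moments determine it.

Call two walks *matched* if they have the same pattern and corresponding couplings have the same nonzero modulus. Each matched class is finite, and we have shown:

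(∗) *The sum of the signs of the amplitudes in a matched class is the same for $J$ and $J'$.*

Choose increasing finite connected sets $E_n$ of bonds that contain the origin and exhaust the nonzero bonds of $J$. Let $\omega_n$ be a walk that covers $E_n$ and then retraces its steps. In case (b), take all bonds within a box and prepend the excursions of the previous subsection.

Every walk matched to $\omega_n$ has positive amplitude. By (∗), a matched $J'$-walk exists. It defines an injective map of the sites of $E_n$ that fixes the origin and preserves the moduli on its bonds.

We claim that, on any fixed finite set of sites and for large $n$, every such map agrees with a signed permutation of the coordinates. Suppose not. Each site has finitely many possible images, so a subsequence of counterexamples converges pointwise to an injection $A:\mathbb Z^d\to\mathbb Z^d$. This map preserves the moduli of all nonzero bonds.

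Let $U=\{j:|J_j|\ge\eta\}$ and define $U'$ likewise, with $\eta>0$ small enough that both finite sets generate $\mathbb Z^d$. Applying (∗) to the pattern $0,1,0$ gives $|U|=|U'|$. Thus $A$ maps $j+U$ onto $A(j)+U'$ for every $j$. It is therefore surjective and is an isomorphism of the two Cayley graphs.

Every isomorphism between connected Cayley graphs of finite valency on $\mathbb Z^d$ is affine [12–14]. Since $A(0)=0$, the map $A$ is a unimodular matrix with $AU=U'$. By lattice symmetry, $\sum_{j\in U}jj^{\mathsf T}$ and $\sum_{j\in U'}jj^{\mathsf T}$ are positive multiples of the identity. Hence $AA^{\mathsf T}$ is a multiple of the identity with determinant 1. So $A$ is an orthogonal integer matrix, that is, a signed permutation. This contradiction proves the claim.

The claim and the symmetry of $J'$ give $|J'_j|=|J_j|$ wherever $J_j\ne0$. Exchanging the two kernels gives equality everywhere, which proves the $90^\circ$ statement.

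To recover the signs, fix $j$ with $J_j\ne0$ and append the step $0\to j$ to $\omega_n$ for large $n$. By the claim, applied also with $J'=J$, every matched walk ends at an image of $j$ under a signed permutation. The two sums in (∗) are thus nonzero and have the signs of $J_j$ and $J_j'$, times the common sign of $P\cos\theta$ in case (b). Therefore $J=J'$.

Finally, $\alpha_{xy}=2\sum_jJ_j$ and $k_j=2J_j/\alpha_{xy}$, and $\alpha_z=2b$ was obtained above. ∎
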